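\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\bV}{\mathbb V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\na}{\nabla}
\newcommand{\tna}{\widetilde\nabla}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{The prolongation covariant derivative as a fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every tractor bundle of a regular normal parabolic geometry carries a
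distinguished covariant derivative which prolongs the first BGG operator.
Its existence and uniqueness are due to Hammerl, Somberg, Sou\v cek and
\v Silhan. We give a short proof of their theorem by showing that a power of
the map $\na\mapsto\na-\Box^{-1}\pa^*R^\na$ is constant. The argument compares
two curvatures on a section which is parallel at one point, so that no quadratic
term appears. It gives existence and uniqueness together, and it shows that the
homogeneity assumption in the uniqueness statement can be dropped. The
prolongation property and the commuting squares for the higher BGG operators are
also derived.
\end{abstract}

\section{Introduction}

Let $(\cG\to M,\om)$ be a regular normal parabolic geometry of type $(G,P)$,
see \cite{CS}. An irreducible $G$-module $\bV$ determines the tractor bundle
$V=\cG\times_P\bV$, and $\om$ induces a covariant derivative $\na^\om$ on $V$.
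The spaces $\cE^j(V)$ of $V$-valued forms carry a natural filtration and the
Kostant codifferential $\pa^*:\cE^{j+1}(V)\to\cE^j(V)$. From these data one
builds the BGG sequence of invariant differential operators $D_j$
\cite{CSS,CD}.

Parallel sections of $\na^\om$ project to solutions of $D_0\sigma=0$, but on a
curved geometry there may be further solutions. To account for all of them one
has to change the covariant derivative. General prolongation procedures
involving auxiliary choices are given in \cite{BCEG,N,EL}, and invariant
prolongations of particular equations in \cite{Cap,E,EM,H}. A general invariant
solution was found by Hammerl, Somberg, Sou\v cek and \v Silhan \cite{HSSS}, see
also Hammerl's thesis \cite{Hth}. It is characterized by a condition on the
curvature.

\begin{definition}
Let $\cB$ be the set of covariant derivatives $\na^\om+\Phi$, where
$\Phi:V\to T^*M\otimes V$ is a bundle map with values in $\Img\pa^*$. Such a
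covariant derivative is \emph{admissible} if $\Phi$ has homogeneity at least
one, that is, if it raises the filtration. The admissible covariant derivatives
form the class $\cC\subset\cB$.
\end{definition}

This is the class $\cC$ of \cite{HSSS}. We regard the curvature of $\na$ as a
bundle map $R^\na:V\to\Lambda^2T^*M\otimes V$, so the composition $\pa^*R^\na$ is
what is written there as $(\pa^*_V\otimes\Id_{V^*})(R^\na)$. The first sentence
of the following statement is the main theorem of \cite{HSSS}. The second
strengthens it.

\begin{theorem}\label{main}
Exactly one $\tna\in\cC$ satisfies $\pa^*R^{\tna}=0$. It is also the only
solution of this equation in $\cB$.
\end{theorem}

One calls $\tna$ the \emph{prolongation covariant derivative}, on account of the
second result of \cite{HSSS}.

\begin{theorem}\label{prol}
The projection $V\to V/\Img\pa^*$ maps the space of $\tna$-parallel sections
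isomorphically onto $\Ker D_0$.
\end{theorem}

The proof in \cite[Section 2]{HSSS} introduces two filtrations on forms with
values in $\End V$ and passes to associated graded bundles. It estimates wedge
products in order to find the leading part of a change of curvature. It then
proves existence by one induction, choosing a lift from the graded bundle at
each step, and uniqueness by another. The inductive scheme is adapted to some
non-regular geometries in \cite{A} and turned into algorithms in
\cite{HSSS2,GZ}.

We keep two ideas from \cite{HSSS,HSSS2}: a deformation is measured by the
filtration degree of its values, and it is computed from the curvature by
$-\Box^{-1}\pa^*$. We apply this operator to the whole curvature, which defines a
single map $T$ on covariant derivatives. The simplification comes from the exact
identity \eqref{key}, obtained by the familiar device of a section parallel at a
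point. It expresses $T\na'-T\na$ through a \emph{linear} operator on $V$-valued
forms, and this operator raises the filtration. So we need no graded calculus on
$\End V$, no product estimate and no lifts, and both halves of the theorem are
read off from the fact that a power of $T$ is constant. Solving a curvature
equation by iterating a fixed map on a filtered space is an old method, used for
instance in Fedosov's construction \cite{F}.

Section 2 contains the proof of Theorem \ref{main}. Sections 3 and 4 derive
Theorem \ref{prol} and its analogue for the higher operators by the standard
technique of \cite{CD}. Section 5 gives an example.

\section{Normalization by iteration}

\subsection{The grading on tractor valued forms}

We first recall the standard setting \cite{CS}. Write
$\g=\g_{-k}\oplus\dots\oplus\g_k$ for the grading defined by $P$, and $G_0$ for
the Levi factor of $P$. Let $\bV=\bV_0\oplus\dots\oplus\bV_r$ be the
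decomposition into eigenspaces of the grading element, numbered so that
$\g_a\bV_c\subset\bV_{a+c}$. The bundle $\Lambda^jT^*M\otimes V$ is associated to
$\Lambda^j\g_+\otimes\bV\cong\Lambda^j\g_-^*\otimes\bV$, which is graded by total
degree. The cohomology differential $\pa$ of $\g_-$ and the homology differential
$\pa^*$ of $\g_+$ preserve this degree. They are equivariant for $G_0$ and for
$P$, respectively. By Kostant \cite{K}, see also \cite[Section 3.3.1]{CS}, they
are adjoint, up to sign, for a positive definite inner product. Hence
\begin{equation}\label{disjoint}
\Ker\pa^*\cap\Img\pa=0,\qquad \Ker\pa\cap\Img\pa^*=0 .
\end{equation}

Fix a Weyl structure, that is, a reduction of $\cG$ to $G_0$. One exists because
$P/G_0$ is contractible. Then $TM$ and all $\Lambda^jT^*M\otimes V$ become graded
bundles, and $\pa$ becomes a bundle map. In each of these bundles, $F^i$ denotes
the sum of the components of degree $\ge i$. This is the natural filtration.
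Like $\pa^*$, it is independent of the Weyl structure. An operator \emph{raises
the filtration} if it takes sections of $F^i$ to sections of $F^{i+1}$ for every
$i$.

Put $B_j=\Img\pa^*\subset\Lambda^jT^*M\otimes V$. By \eqref{disjoint}, the map
$\Box=\pa^*\pa:B_j\to B_j$ is injective, hence invertible. The bundle map
$h=\Box^{-1}\pa^*$ preserves degrees, and
\begin{equation}\label{h}
\Img h=\Img\pa^*,\qquad \Ker h=\Ker\pa^*,\qquad
h\pa\beta=\beta\quad\text{for }\beta\in B_j .
\end{equation}

\subsection{Admissible covariant derivatives}

Regularity enters through the following well-known fact:
\begin{equation}\label{leading}
\text{if $\na\in\cC$, then $d^\na-\pa$ raises the filtration.}
\end{equation}
To check it, write $\na=\na^\om+\Phi$, and take a vector field $\xi$ of degree
$-a$ and a section $s$ of degree $c$. In a local trivialization of the
$G_0$-bundle we have $\na_\xi s=\xi(s)+\om(\xi)s+\Phi(\xi)s$. The
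$\g_-$-component of $\om(\xi)$ contributes the algebraic action of $\xi$ on $s$,
of degree $c-a$, and all other terms lie in $F^{c-a+1}$. By regularity, the Lie
bracket of two homogeneous vector fields is likewise their bracket in $\g_-$ plus
terms of higher degree. With these substitutions, the usual formula for
$(d^\na\beta)(\xi_0,\dots,\xi_j)$ becomes the formula defining
$(\pa\beta)(\xi_0,\dots,\xi_j)$, plus terms of higher degree.

Now define
\[
T\na=\na-hR^\na .
\]
By \eqref{h}, $T$ maps $\cB$ to itself, and its fixed points are exactly the
solutions of $\pa^*R^\na=0$. It also maps $\cC$ to itself. Indeed, since
$\pa^2=0$,
\[
R^\na=d^\na\na=(d^\na-\pa)\na+\pa(\na-\pa),
\]
and for $\na\in\cC$ this raises the filtration by \eqref{leading}.

\subsection{The main lemma}

\begin{lemma}\label{contraction}
Let $\na\in\cC$ and $\na'\in\cB$. If $\na'-\na$ has values in $F^i$, then
$T\na'-T\na$ has values in $F^{i+1}$.
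\end{lemma}

\begin{proof}
Given $v\in V_x$, choose a local section $s$ with $s(x)=v$ and $(\na's)(x)=0$.
Then $\beta=\na's-\na s$ is a section of $B_1\cap F^i$. The operator
$d^{\na'}-d^\na$ is tensorial, so at $x$ it annihilates $\na's$. Thus
\begin{equation}\label{key}
R^{\na'}s-R^\na s=d^{\na'}\na's-d^\na\na s=d^\na\beta\qquad\text{at }x .
\end{equation}
Since $\beta=h\pa\beta$, it follows that
\[
(T\na'-T\na)v=(\beta-hd^\na\beta)(x)=-\bigl(h(d^\na-\pa)\beta\bigr)(x),
\]
and this lies in $F^{i+1}$ by \eqref{leading}.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
The degrees in $T^*M\otimes V$ run from $1$ to $N=r+k$. All iterates
$T^m\na^\om$ belong to $\cC$. So for any $\na'\in\cB$, applying Lemma
\ref{contraction} $N$ times shows that $T^N\na'-T^N\na^\om$ has values in
$F^{N+1}=0$. Thus $T^N$ is constant on $\cB$, with value
\[
\tna=T^N\na^\om\in\cC .
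\]
This value is a fixed point, because $T\tna=T^N(T\na^\om)=\tna$. Any fixed point
$\na'\in\cB$ satisfies $\na'=T^N\na'=\tna$.
\end{proof}

\begin{remark}\label{rem}
(1) The conditions characterizing $\tna$ are local and do not involve the Weyl
structure. Hence $\tna$ is invariant. In the holomorphic category one uses local
Weyl structures, and the local solutions glue by uniqueness.

(2) Forms in $\cE^2(V)$ have degree at least two, so $B_1\subset F^2$. Therefore
$r+k-1$ applications of $T$ already lead from any element of $\cB$ to $\tna$.

(3) Normality of $\om$ was not used. Irreducibility served only to number the
eigenspaces by integers. For any finite dimensional $\bV$, take as degrees the
eigenvalues shifted to an interval $[0,r]$, and let $N\ge r+k$ be an integer.
\end{remark}

\section{Prolongation of the first BGG operator}

Let $\na\in\cC$. The operator $K=\Id-hd^\na=-h(d^\na-\pa)$ on $\Gamma(B_j)$,
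which appeared in Lemma \ref{contraction}, raises the filtration and is therefore
nilpotent. Following \cite{CD}, we form the differential operator
\[
Q=(\Id+K+K^2+\cdots)\,h:\cE^{j+1}(V)\to\Gamma(B_j).
\]

\begin{lemma}\label{split}
For $\tau\in\cE^j(V)$, the form $\tau-Qd^\na\tau$ is the unique element of
$\tau+\Gamma(B_j)$ annihilated by $\pa^*d^\na$.
\end{lemma}

\begin{proof}
For $\beta\in\Gamma(B_j)$ we have $hd^\na(\tau+\beta)=hd^\na\tau+(\Id-K)\beta$.
This vanishes exactly when $\beta=-Qd^\na\tau$, and $\Ker h=\Ker\pa^*$.
\end{proof}

Let $\Pi_j:\Ker\pa^*\to H_j=\Ker\pa^*/B_j$ be the projection. By the lemma, each
$\sigma\in\Gamma(H_j)$ has a unique representative $L_j\sigma$ with
$\pa^*d^\na L_j\sigma=0$. The BGG operators of $\na$ are
$D_j=\Pi_{j+1}d^\na L_j$. Changing $\na$ within $\cC$ changes $\na s$ only by a
section of $B_1$. So $L_0$ and $D_0$ are the same for all $\na\in\cC$, and we may
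compute them using $\tna$.

\begin{proof}[Proof of Theorem \ref{prol}]
If $\tna s=0$, then $s=L_0\Pi_0s$ and $D_0\Pi_0s=0$. Conversely, suppose that
$D_0\sigma=0$ and put $s=L_0\sigma$. Then $\tna s\in\Gamma(B_1)$ and
$\pa^*d^{\tna}\tna s=\pa^*R^{\tna}s=0$. Lemma \ref{split} with $\tau=0$ gives
$\tna s=0$.
\end{proof}

\section{The higher operators of the BGG sequence}

The corresponding problem for the other squares of the sequence, solved by a
further induction in \cite[Section 4]{HSSS}, is linear. It is a direct
application of the operator $Q$.

\begin{theorem}
For $\na\in\cC$ there is a unique map $E_j:\cE^j(V)\to\cE^{j+1}(V)$ such that
$E_j-d^\na$ has values in $\Gamma(B_{j+1})$ and $\pa^*d^\na E_j=0$, namely
\[
E_j\alpha=d^\na\alpha-Q(R^\na\wedge\alpha).
\]
The difference $E_j-d^\na$ is a differential operator which raises the
filtration, and $E_jL_j=L_{j+1}D_j$.
\end{theorem}

\begin{proof}
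Lemma \ref{split} with $\tau=d^\na\alpha$ gives existence, uniqueness and the
formula. The curvature raises the filtration and $Q$ preserves it. If
$\alpha=L_j\sigma$, then $E_j\alpha$ is a representative of $D_j\sigma$
annihilated by $\pa^*d^\na$, so it equals $L_{j+1}D_j\sigma$.
\end{proof}

\section{An example in projective geometry}

Let $D$ be a torsion-free connection preserving a volume form, which we use to
trivialize densities. The second exterior power of the projective cotractor
bundle splits as $V=V_0\oplus V_1=T^*M\oplus\Lambda^2T^*M$, and
$D_0\sigma=D_{(a}\sigma_{b)}$ is the Killing operator. Here $r=k=1$, so one
application of $T$ suffices by Remark \ref{rem}(2). The map
\[
\pa:T^*M\otimes V_1\to\Lambda^2T^*M\otimes V_0,\qquad
(\pa\beta)_{abc}=\beta_{abc}-\beta_{bac},
\]
is bijective. Hence $B_1=T^*M\otimes V_1$, and $h$ is $\pa^{-1}$ in degree two and
zero in degree three.

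The Schouten term of $\na^\om$ has values in $B_1$. We may therefore omit it and
start from
\[
\na'_a(\sigma_b,\mu_{bc})=(D_a\sigma_b-\mu_{ab},\;D_a\mu_{bc}).
\]
The $V_0$-component of $R^{\na'}(\sigma,\mu)$ is
$(D_aD_b-D_bD_a)\sigma_c=-R_{ab}{}^d{}_c\,\sigma_d$. By the first Bianchi identity
this equals $(\pa\beta)_{abc}$ for $\beta_{abc}=R_{bc}{}^d{}_a\,\sigma_d$. Thus
$\tna=T\na'$ is given by
\[
\tna_a(\sigma_b,\mu_{bc})=
(D_a\sigma_b-\mu_{ab},\;D_a\mu_{bc}-R_{bc}{}^d{}_a\,\sigma_d),
\]
the classical Killing connection, cf.\ \cite{E,EL}.

\end{document}
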